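\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newdefinition{definition}[thm]{Definition}
\newdefinition{remark}[thm]{Remark}
\newproof{proof}{Proof}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Om}{\Omega_{\cA}^+}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{frontmatter}

\title{The peak-and-end rule and chaos in a differential equation with maxima: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The peak-and-end rule of behavioral psychology leads to scalar differential equations with maxima. E.~Trofimchuk, Liz and S.~Trofimchuk showed that the equation
$u'(t)=0.32\,u(t)-\max_{s\in[t-3\pi/2,t]}u(s)+1-\sin t$
is chaotic: its return map has a subsystem that factors onto a Markov shift of entropy $\log((1+\sqrt5)/2)$, and there are infinitely many periodic solutions. We give a short, self-contained proof that can be checked by hand. Each relevant branch of the return map is identified with the maximum of the solution over a fixed time interval, so its continuity is automatic, and a horseshoe is read off from four solutions. One clause of the original statement, concerning period two, appears to be false. We show that it holds exactly when the return map has a $2$-cycle.
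\end{abstract}

\end{frontmatter}

\section{Introduction}

\noindent According to the peak-and-end rule of Kahneman and his co-workers \cite{KWS}, an episode is remembered through two of its moments, the most intense one and the last one. E.~Trofimchuk, Liz and S.~Trofimchuk \cite{TLT} turned this rule into the model
\begin{equation}\label{meq}
u'(t)=au(t)+b\max_{s\in[t-h,t]}u(s)+f(t)
\end{equation}
for experienced utility. They named it after Magomedov, who had met the same equation in automatic control.

Equations with maxima already appear as a separate class in the survey of Myshkis \cite{My}. For periodic $f$, the existence and stability of periodic solutions of (\ref{meq}) were studied in \cite{BT}, and the coexistence of several such solutions in \cite{PT}. The main result of \cite{TLT}, Theorem~29, goes much further.\footnote{All references to \cite{TLT}, including our comments on it, concern the arXiv version of June 2021.} It concerns the equation
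\begin{equation}\label{ex}
u'(t)=0.32\,u(t)-\max_{s\in[t-3\pi/2,t]}u(s)+1-\sin t
\end{equation}
and the return map $\cR$, which sends the height of one peak of a solution to the height of the next. The theorem asserts that $\cR$, restricted to a closed invariant set, factors onto a three-symbol Markov shift, that periodic sequences lift to periodic points of the same period, and that the number of periodic points and the entropy are at least those of the shift.

The map $\cR$ is discontinuous, and the difficulty is to control its branches. The proof in \cite{TLT}, the only one we know, develops a general theory of the continuity and differentiability of $\cR$, including a variational equation along $U$-shaped solutions. The hypotheses of that theory are then checked by numerically optimizing two functions of two variables over planar regions, and by computing several values of $\cR$.

Our proof needs none of these steps. We show that on the two branches that matter, $\cR(p)$ is the maximum of the corresponding solution over $[\pi,5\pi/2]$ or over $[3\pi,9\pi/2]$. These maxima are continuous in $p$. The identification rests on a single comparison, of the solution with $1+\cos t$. The intermediate value theorem then reduces the horseshoe to five inequalities for four solutions.

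We take from \cite{TLT} the return map, the elementary properties of peaks, the Markov graph, and the use of the first two steps of the linear delay equation as comparison functions. All of this is derived again below. We do not reprove the differentiability statements or the approximate values in \cite[Theorem~28]{TLT}, which the chaos theorem turns out not to need.

One qualification is necessary. Two of the three intervals in \cite{TLT} share an endpoint, which is a fixed point of $\cR$. Itineraries are ambiguous there, and the covering relations do not produce a cycle of minimal period two. Our Theorem~\ref{main} gives all the assertions of \cite[Theorem~29]{TLT} except for the period $n=2$. Proposition~\ref{two} shows that this last case holds as well if $\cR$ has a $2$-cycle, and it clearly fails otherwise. Thus the original statement either is false or is proved here in full. Approximate calculations indicate that there is no $2$-cycle, but we do not prove this.

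Section~\ref{S2} contains the formulas for $\cR$, and Section~\ref{S3} the main theorem. The five inequalities are verified in the Appendix.

\section{Reduction to one-dimensional dynamics}\label{S2}

\subsection{Elementary properties of the solutions}

Throughout, we write
\[
a=0.32,\quad d=1-a,\quad k=\frac1{1+a^2},\quad h=\frac{3\pi}2,\quad f(t)=1-\sin t,\quad \tilde f=\frac fd,
\]
and $U(t)=\max_{[t-h,t]}u$, so that (\ref{ex}) reads $u'=au-U+f$. Note that $2<e^{a\pi}<e^{ah}<5$.

Each $p\in K=[0,2/d]$ equals $\tilde f(q)$ for exactly one $q\in[-\pi/2,\pi/2]$, and $q$ decreases as $p$ increases. The value $p=1$ corresponds to $q_1=\arcsin a$. Let $u(t)=u(t,p)$ be the solution of (\ref{ex}) with $u\equiv p$ on $[q-h,q]$. Since the equation is globally Lipschitz, $u$ is unique, exists for all $t\ge q$, and is continuous in $(t,p)$. It is $C^1$ in $t$, because $u'(q)=0$.

Freezing $U$ at the value $p$ gives the problem $z'=az-p+f$, $z(q)=p$. Its solution is
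\begin{equation}\label{z}
z(t)=p+\int_q^te^{a(t-s)}(\sin q-\sin s)\,ds=C_1+k(\cos t+a\sin t)+C_2e^{a(t-q)},
\end{equation}
where $C_1=(p-1)/a$ and $C_2=k(a^{-1}\sin q-\cos q)$. Also,
\begin{equation}\label{dz}
e^{-at}z'(t)=-\int_q^te^{-as}\cos s\,ds.
\end{equation}

\begin{lemma}\label{Lz}
If $u\le p$ on $[q,\theta]$, then $u\ge z$ there. If $z\le p$ on $[q,\theta]$ and $\theta\le q+h$, then $u=z$ there. In particular, $u$ strictly decreases on $[q,\pi/2]$.
\end{lemma}
\begin{proof}
In the first case $U\le p$, so $(u-z)'\ge a(u-z)$. In the second case $z$, extended to the left by $p$, solves (\ref{ex}). The last claim follows from (\ref{dz}). \qed
\end{proof}

The next lemma is the key comparison. The function $1+\cos t$ enters because $f(t)=1+\cos(t-h)$.

\begin{lemma}\label{Lv}
Let $p\ge1$ and $v(t)=u(t)-1-\cos t$. Then $u=z$ on $[q,\pi]$, $u$ is nonincreasing on $[q-h,\pi]$, and $u(\pi)<0$. Moreover, if $v(s)<0$ for some $s\in[-\pi/2,\pi]$, then $v<0$ on $[s,\pi]$.
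\end{lemma}
\begin{proof}
Here $q\le q_1$. We have $C_2<0$ for $q\le0$, and $C_2\le k(1-\cos^2q)\le ka^2$ for $0\le q\le q_1$. Since $a^2e^{ah}<1$, it follows that $z'(\pi)=a(C_2e^{a(\pi-q)}-k)<0$. By (\ref{dz}), $e^{-at}z'$ decreases from $0$ on $[q,\pi/2]$ and increases on $[\pi/2,\pi]$. Hence $z'\le0$ on $[q,\pi]$, and $u=z$ there by Lemma~\ref{Lz}.

On $[-\pi/2,q]$ we have $v'=\sin t$, and on $[q,\pi]$ we have $v'=a(u-p)+\sin q$. Thus
\[
v'\le\sin t\quad\text{and}\quad v'\le\sin q\qquad\text{on }[-\pi/2,\pi].
\]
Put $\phi(q)=v(q)+(\pi-q)\sin q=\tilde f(q)-1-\cos q+(\pi-q)\sin q$. Since $\phi'(q)=(\pi-q-1/d)\cos q\ge0$ and $q_1>a$,
\[
u(\pi)=v(\pi)\le\phi(q)\le\phi(q_1)<a(\pi-a)-\sqrt{1-a^2}<0.91-0.94<0.
\]
If $q\le0$, then $v$ is nonincreasing on $[-\pi/2,\pi]$. If $q>0$, then $v$ is nonincreasing on $[-\pi/2,0]$, while $v\le v(q)\le\phi(q)<0$ on $[0,q]$ and $v\le\phi(q)<0$ on $[q,\pi]$. In both cases the last claim follows. \qed
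\end{proof}

\subsection{Peaks and the return map}

\begin{definition}[\cite{TLT}]
A point $\nu\ge q$ is a \emph{peak} of $u$ if $u(\nu)=\max_{[\nu-h,\nu+\varepsilon]}u$ for some $\varepsilon>0$. The \emph{return map} is given by $\cR(p)=u(\nu^*,p)$, where $\nu^*$ is the first peak after $q$.
\end{definition}

We will exhibit $\nu^*$ for every $p$ at which we use $\cR$. Let $t_j=\pi/2+2\pi j$ be the zeros of $f$, and let $W_j=[t_j-\pi,t_j)$ be the intervals on which $f$ decreases.

\begin{lemma}\label{Lp}
\begin{enumerate}
\item[(a)] If $U(\tau)=u(\tau)=\tilde f(\tau)$ and $\tau\in[t_j-\pi,t_j]$, $\tau\ge q$, then $u(t)=u(t-2\pi j,u(\tau))$ for $t\ge\tau$.
\item[(b)] Each peak $\nu$ lies in some $W_j$ and satisfies $u(\nu)=\tilde f(\nu)>0$. Each $W_j$ contains at most one peak, and $W_0$ contains none after $q$.
\item[(c)] If $U(\tau)=u(\tau)$, $\tau\ge q$, and $\nu$ is the first peak in $[\tau,\infty)$, then on $[\tau,\nu]$ the function $u$ is nondecreasing and solves
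\begin{equation}\label{ode}
u'=-du+f.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Replacing $u$ by the constant $u(\tau)$ on $[\tau-h,\tau]$ does not change $U(t)$ for $t\ge\tau$. Now use uniqueness and the periodicity of $f$.

(b) From $u'(\nu)=0$ and $U(\nu)=u(\nu)$ we get $u(\nu)=\tilde f(\nu)$. Just to the right of $\nu$ we have $U(t)=u(\nu)$, so
\[
0\ge u(t)-u(\nu)=\int_\nu^te^{a(t-s)}(f(s)-f(\nu))\,ds.
\]
Hence $f$ cannot increase there, and $\nu$ lies in some $W_j$. By (a) and Lemma~\ref{Lz}, $u$ strictly decreases on $[\nu,t_j]$, so $W_j$ contains no later peak. The same holds on $[q,t_0]$.

(c) If $u(s)>u(t)$ with $\tau\le s<t\le\nu$, a point of maximum of $u$ on $[\tau,t]$ would be a peak before $\nu$. So $u$ is nondecreasing, and $U=u$ on $[\tau,\nu]$. \qed
\end{proof}

By (a) and (b), the successive peaks of $u$ after $q$ have heights $\cR(p),\cR^2(p),\dots$ If $\cR^n(p)=p$, then $u$ is periodic on $[q,\infty)$. Different cycles of $\cR$ therefore give different periodic solutions of (\ref{ex}).

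\subsection{Two continuous formulas for the return map}

Put $M_j(p)=U(t_j)$. Thus $M_0(p)=p$ by Lemma~\ref{Lz}, and
\[
M_1(p)=\max_{t\in[\pi,5\pi/2]}u(t,p),\qquad M_2(p)=\max_{t\in[3\pi,9\pi/2]}u(t,p).
\]
These functions are continuous on $K$. Since $f(t_j)=0$,
\begin{equation}\label{end}
u(t_j)=M_j(p)\quad\text{implies}\quad u'(t_j)=-dM_j(p).
\end{equation}

\begin{lemma}\label{Lm}
Let $j\ge1$. If the maximum of $u$ on $[t_{j-1},t_j]$ is greater than both $0$ and $M_{j-1}(p)$, then it equals $M_j(p)$ and is attained at a peak in $W_j$.
\end{lemma}
\begin{proof}
A point $\nu$ where it is attained also maximizes $u$ on $[t_{j-1}-h,t_j]$. By (\ref{end}), $\nu\ne t_j$. So $\nu$ is a peak, and $\nu\in W_j\subset[t_j-h,t_j]$. \qed
\end{proof}

\begin{thm}\label{TR}
Let $p\in K$.
\begin{enumerate}
\item[(i)] If $p\le1$, then $M_1(p)>p$.
\item[(ii)] If $M_1(p)>0$, then $\nu^*\in W_1$ and $\cR(p)=M_1(p)$.
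\item[(iii)] If $M_1(p)\le0<M_2(p)$, then $\nu^*\in W_2$ and $\cR(p)=M_2(p)$.
\item[(iv)] If $M_1(p)=0$, then $M_2(p)=\cR(0)$.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose first that $p\le1$, that is, $q\ge q_1$. For $q=q_1$ we have $C_1=0$ and $C_2=k(1-\sqrt{1-a^2})>ka^2/2$, so $z(2\pi)>k+ka^2=1$. By the integral formula in (\ref{z}), $z(2\pi)-p$ increases with $q$. Hence $z(2\pi)>p$ whenever $p\le1$. By Lemma~\ref{Lz}, $u$ exceeds $p$ somewhere in $[\pi/2,2\pi]$. Lemma~\ref{Lm} now gives (i), and also (ii) for these $p$.

Next, let $p\ge1$ and $M_1(p)\ge0$, and let $\nu$ maximize $u$ on $[\pi,t_1]$. By Lemma~\ref{Lv}, $\nu>\pi$. We claim that either $\nu=t_1$ or $\nu$ is a peak. Otherwise $u'(\nu)=0$ and $U(\nu)>M_1(p)$. As $u$ is nonincreasing up to the time $\pi$, this means that $u(\nu-h)>M_1(p)$, and then $U(t)=u(t-h)$ for all $t\in[\pi,\nu]$. Consequently,
\[
u'(t)=au(t)-v(t-h),\qquad t\in[\pi,\nu].
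\]
Since $e^{-at}u(t)$ is negative at $\pi$ and nonnegative at $\nu$, we must have $v(t-h)<0$ for some $t\in[\pi,\nu]$. Lemma~\ref{Lv} then gives $v(\nu-h)<0$, so $u'(\nu)>0$. This contradiction proves the claim.

If $M_1(p)>0$, then $\nu\ne t_1$ by (\ref{end}), and (ii) follows. If $M_1(p)=0$, then $\nu=t_1$, because peaks have positive height. By Lemma~\ref{Lp}(a), $u(t,p)=u(t-2\pi,0)$ for $t\ge t_1$. Thus $M_2(p)=M_1(0)=\cR(0)$, which is (iv).

Finally, in case (iii) there is no peak in $W_1$, and Lemma~\ref{Lm} applies with $j=2$. \qed
\end{proof}

\section{Chaotic behavior}\label{S3}

\subsection{The horseshoe}

Let $\ell=1/(2d)=25/34$. The points $0,\ell,2\ell,3\ell$ correspond to $q=\pi/2,\pi/6,0,-\pi/6$. The following lemma is proved in the Appendix.

\begin{lemma}\label{L5}
$M_1(0)>3\ell$, \ $M_1(\ell)>2\ell$, \ $M_1(2\ell)<0$, \ $M_1(3\ell)<0$, \ and \ $M_2(3\ell)\le\ell$.
\end{lemma}

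Let $p_1$ and $\bar p_1$ be the first and the last zero of $M_1$ in $[0,3\ell]$. By Theorem~\ref{TR} and Lemma~\ref{L5}, $1<p_1<2\ell$ and $\cR=M_1$ on $[0,p_1)$, with $\cR(p_1-)=0$. Also $M_1\le0$ on $[\bar p_1,3\ell]$ and $M_2(\bar p_1)=\cR(0)>3\ell$. The intermediate value theorem allows us to choose, in turn,
\begin{itemize}
\item the first $\lambda\in(\bar p_1,3\ell]$ with $M_2(\lambda)=\ell$, so that $\cR=M_2$ on $[\bar p_1,\lambda]$;
\item the last $\alpha\in(1,p_1)$ with $\cR(\alpha)=\alpha$;
\item the last $p_0\in(0,\alpha)$ with $\cR(p_0)=\lambda$;
\item the first $\kappa\in(\alpha,p_1)$ with $\cR(\kappa)=p_0$.
\end{itemize}
Set
\[
I_1=[p_0,\alpha],\qquad I_2=[\alpha,\kappa],\qquad I_3=[\bar p_1,\lambda],\qquad I_0=I_1\cap[\ell,\alpha].
\]
(With the description of $\cR$ given in \cite{TLT}, $I_1,I_2,I_3$ lie inside the intervals that bear these names there.) The map $\cR$ is continuous on $I=I_1\cup I_2\cup I_3$, and $I_3$ is disjoint from $I_1\cup I_2$. The values of $\cR$ at the endpoints show that
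\begin{equation}\label{cov}
\cR(I_1)\supset I_2\cup I_3,\quad \cR(I_2)\supset I_1,\quad \cR(I_3)\supset I_0\cup I_2\cup I_3,\quad \cR(I_0)\supset I_2.
\end{equation}
For the last inclusion, note that both $\cR(p_0)=\lambda$ and $\cR(\ell)>2\ell$ exceed $\kappa$.

We say that $p$ \emph{follows} a sequence $(s_j)_{j\ge0}$ if $\cR^j(p)\in I_{s_j}$ for all $j$. The next lemma is classical, see \cite{LY,BGMY}.

\begin{lemma}\label{Li}
If $\cR(I_{s_j})\supset I_{s_{j+1}}$ for all $j\ge0$, then some point $p$ follows $(s_j)$. If the sequence is $n$-periodic, $p$ can be chosen with $\cR^n(p)=p$.
\end{lemma}
\begin{proof}
If the continuous image of a compact interval contains a compact interval $B$, then some compact subinterval is mapped exactly onto $B$. By induction there are compact intervals $I_{s_0}=Q_0\supset Q_1\supset\cdots$ such that $\cR^j$ maps $Q_j$ continuously onto $I_{s_j}$. Take $p\in\bigcap_jQ_j$. In the periodic case $\cR^n(Q_n)\supset Q_n$, and we take a fixed point of $\cR^n$ in $Q_n$. \qed
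\end{proof}

As in \cite{TLT}, let
\[
\cA=\begin{bmatrix}0&1&1\\1&0&0\\0&1&1\end{bmatrix}.
\]
Let $\Om$ be the space of sequences $\omega\in\{1,2,3\}^{\mathbb N}$ with $\cA_{\omega_j\omega_{j+1}}=1$ for all $j$, and let $\sigma$ be the shift on it. Apart from a possible initial $1$, each such sequence is a concatenation of the words $3$ and $21$. We use three standard facts \cite[Sections 1.9, 3.1, 3.2]{KH}. The map $\sigma^n$ has $\Tr\cA^n$ fixed points. The entropy of $\sigma$ is the logarithm of the spectral radius $(1+\sqrt5)/2$ of $\cA$. A continuous map of a compact metric space has at least the entropy of each of its factors. As in \cite{KH}, we count $n$-periodic orbits as fixed points of the $n$th iterate.

\begin{thm}\label{main}
There are a compact set $J\subset I_1\cup I_2\cup I_3$ with $\cR(J)\subset J$ and a continuous surjection $\chi:J\to\Om$ such that $\chi\circ\cR=\sigma\circ\chi$. Moreover:
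\begin{enumerate}
\item[(a)] if $\omega\in\Om$ has minimal period $n\ne2$, then $\chi^{-1}(\omega)$ contains a point of minimal period $n$; if $n=2$, it contains a point of minimal period $4$;
\item[(b)] $\cR^n$ has at least $\Tr\cA^n$ fixed points for every $n\ne2$;
\item[(c)] the topological entropy of $\cR:J\to J$ is at least $\log((1+\sqrt5)/2)$.
\end{enumerate}
In particular, equation (\ref{ex}) has infinitely many periodic solutions.
\end{thm}
\begin{proof}
We have to keep orbits away from the common endpoint $\alpha$ of $I_1$ and $I_2$. Let $J_0$ be the set of points whose orbit stays in $I$ and visits $I_3$ at least once in any six consecutive steps. This set is compact, $\cR(J_0)\subset J_0$, and $\alpha\notin J_0$. Hence $L=J_0\cap I_1$ is open and closed in $J_0$. For $p\in J_0$, define
\begin{equation}\label{chi}
\chi(p)_j=\begin{cases}
1&\text{if }\cR^j(p)\in L,\\
2&\text{if }\cR^j(p)\notin L\text{ and }\cR^{j+1}(p)\in L,\\
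3&\text{otherwise.}
\end{cases}
\end{equation}
Then $\chi$ is continuous and $\chi\circ\cR=\sigma\circ\chi$, so $J=\chi^{-1}(\Om)$ is compact and invariant. In a sequence $\omega\in\Om$, we have $\omega_j=2$ exactly when $\omega_{j+1}=1$. Therefore $\chi(p)=\omega$ as soon as the orbit of $p$ visits $L$ precisely at the times when $\omega_j=1$.

Given $\omega\in\Om$, group the words in each maximal run of words $21$ into pairs, starting from the left, and replace each pair $2121$ by $3021$. (Substitutions of this kind are common in symbolic dynamics, cf.\ \cite{LM}.) By (\ref{cov}) and Lemma~\ref{Li}, some point $p$ follows the resulting sequence $\hat\omega$. The longest possible block of $\hat\omega$ without a $3$ is $02121$, so $p\in J_0$. The symbols $0$ and $1$ of $\hat\omega$ stand exactly where $\omega$ has a $1$, so $\chi(p)=\omega$. Thus $\chi$ maps $J$ onto $\Om$, and (c) follows.

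(a) The only periodic sequences without a $3$ are $2121\ldots$ and its shift. If $n\ne2$, we may therefore shift $\omega$ so that it begins with $3$. Then $\hat\omega$ is $n$-periodic, and we can choose $p$ with $\cR^n(p)=p$. This period is minimal because $\chi(p)=\omega$. For $\omega=2121\ldots$ we get $\hat\omega=30213021\ldots$, and a point with $\cR^4(p)=p\ne\cR^2(p)$.

(b) By Lemma~\ref{Li}, each $n$-periodic $\omega\in\Om$ containing a $3$ is itself followed by a fixed point of $\cR^n$. The orbits of these points avoid $\alpha$, so different sequences give different points. This yields $\Tr\cA^n$ points for odd $n$, and $\Tr\cA^n-2$ points for even $n$. For even $n\ge4$ there are two more. One is $\alpha$. The other follows the $n$-periodic sequence with repeating block $3021\,3\cdots3$, and it is new because it passes from $I_3$ directly to $I_1$. \qed
\end{proof}

\subsection{The period two}

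The result of this subsection is not needed for Theorem~\ref{main}. It concerns the case $n=2$, which is included in \cite[Theorem~29]{TLT}. A point of period two that is sent to $2121\ldots$ by a semiconjugacy cannot be fixed, so this case requires $\cR$ to have a $2$-cycle. The covering relations do not supply one, since the fixed point $\alpha$ follows $2121\ldots$. There is no other obstruction.

\begin{proposition}\label{two}
If $\cR$ has a cycle $O=\{x,y\}$ with $x<y$, then $J\subset I\cup O$ and $\chi$ can be chosen so that the assertions of Theorem~\ref{main} for $n\ne2$ hold for $n=2$ as well.
\end{proposition}
\begin{proof}
The points $\alpha,x,y$ give (b), since $\Tr\cA^2=3$. If $O\cap J=\emptyset$, add $O$ to $J$ and map it onto the $2$-cycle of $\sigma$. If $O\subset J$ and $O$ meets $I_1$, nothing needs to be changed.

Otherwise $O\subset I_3$, because $\cR(p)\le p$ on $I_2$. Put $I_4=[\bar p_1,x]$ and $I_5=[y,\lambda]$. Then $\cR(I_4)\supset I_5$, $\cR(I_5)\supset I_2\cup I_4$ and $\cR(I_1)\supset I_2\cup I_4\cup I_5$. Now let $J_0$ consist of the points whose orbit stays in $I_1\cup I_2\cup I_4\cup I_5$. Define $\chi$ by (\ref{chi}) with $L=J_0\cap I_5$, and put $J=\chi^{-1}(\Om)$. Given $\omega$, write $5$ wherever $\omega$ has a $1$. Fill each remaining gap with $2121\ldots$, ending with a single $4$ if its length is odd. As before, Lemma~\ref{Li} gives a preimage of $\omega$, which can be taken of the same period when $\omega$ is periodic and begins with $1$. The only other periodic orbit of $\sigma$ is $333\ldots=\chi(\alpha)$. \qed
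\end{proof}

\begin{remark}
Approximate calculations, which we have not made rigorous, suggest that $\cR$ has no $2$-cycle. The likeliest place for one is $0.45\le p\le0.6$, where we find $\cR^2(p)-p\approx0.09$. For example, $\cR(0.6)\approx2.10$ and $\cR(2.10)\approx0.69$. If this is right, the restriction $n\ne2$ cannot be removed.
\end{remark}

\section*{Appendix}

We prove Lemma~\ref{L5}. The periodic solution of (\ref{ode}) is
\[
P(t)=\frac1d+\frac{\cos t-d\sin t}{1+d^2}.
\]
We also use the solution of $\zeta'(t)=a\zeta(t)-z(t-h)+f(t)$ with $\zeta(q+h)=z(q+h)$. With $s=t-q-h$, it is
\[
\zeta(t)=C_3+\eta(t)+(C_4-C_2s)e^{as},\qquad \eta(t)=ak^2\big(2a\cos t-(1-a^2)\sin t\big),
\]
where $C_3=(C_1-1)/a$ and $C_4=z(q+h)-C_3-\eta(q+h)$. Note that $|\eta|\le ak<0.3$. Since $U(t)\ge u(t-h)$,
\begin{equation}\label{cmp}
\text{if $u(q+h)=z(q+h)$ and $u\ge z$ on $[q,\theta]$, then $u\le\zeta$ on $[q+h,\theta+h]$.}
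\end{equation}
From $k=0.90711\ldots$ and $e^{ah}=4.51752\ldots$ we obtain the following values, each with an error below $0.001$:
\[
\begin{array}{c|c|rrrrr}
p&q&C_1&C_2&z(q+h)&C_3&C_4\\\hline
\ell&\pi/6&-0.827&0.632&&&\\
2\ell&0&1.471&-0.907&-2.918&1.471&-4.625\\
3\ell&-\pi/6&3.768&-2.203&-6.888&8.651&-15.660
\end{array}
\]
Recall that $\cR(p)=\tilde f(\nu^*)$, and that $\tilde f$ decreases on each $W_j$.

\medskip
\noindent\emph{1. $M_1(0)>3\ell$.} Otherwise $\nu^*\ge11\pi/6$, because $\tilde f(11\pi/6)=3\ell$. By Lemma~\ref{Lp}(c) with $\tau=\pi/2$,
\[
M_1(0)\ge u(11\pi/6)=P(11\pi/6)-P(\pi/2)e^{-4\pi d/3}>2.29-\frac{1.01}{17}>2.23>3\ell,
\]
a contradiction.

\medskip
\noindent\emph{2. $M_1(\ell)>2\ell$.} For $p=\ell$,
\[
z(3\pi/2)=C_1-ak+C_2e^{4\pi a/3}>-0.83-0.3+0.63\cdot3.8>\ell.
\]
By Lemma~\ref{Lz}, $u$ first returns to the level $\ell$ at some $\tau\in(\pi/2,3\pi/2)$, and $U(\tau)=u(\tau)$. If $M_1(\ell)\le2\ell=1/d$, then $\nu^*\ge2\pi$. Lemma~\ref{Lp}(c) then gives $u(3\pi/2)\ge\ell$ and $u'=f-du\ge-\sin t$ on $[3\pi/2,2\pi]$. So $u(2\pi)\ge\ell+1>2\ell$, a contradiction.

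\medskip
\noindent\emph{3. $M_1(2\ell)<0$ and $M_1(3\ell)<0$.} In both cases $z<C_1+2C_2<0$ on $[\pi,q+h]\subset[\pi,3\pi/2]$, by (\ref{z}). Hence $u=z$ on $[q,q+h]$, by Lemmas~\ref{Lz} and~\ref{Lv}. By (\ref{cmp}), $u\le\zeta$ on $[q+h,q+2h]$. Since $q+2h>5\pi/2$, it remains to check that $\zeta<0$ for $0\le s\le\pi-q$.

As $C_2<0$, the derivative of $(C_4-C_2s)e^{as}$ can change sign only from minus to plus. So this term is largest at $s=0$ or at $s=\pi-q$, and at the latter point $e^{as}>2$. For $p=2\ell$ we have $C_4-\pi C_2<-1.7$, which gives $\zeta<1.8-3.4<0$. For $p=3\ell$ we have $C_4-7\pi C_2/6<-7.5$, which gives $\zeta<9-15<0$.

\medskip
\noindent\emph{4. $M_2(3\ell)\le\ell$.} Let $p=3\ell$. By the previous step $u\le p$ on $[q,5\pi/2]$, so $u\ge z$ there, and (\ref{cmp}) applies with $\theta=5\pi/2$. At $t=3\pi$ we have $s=5\pi/3$, $\eta<0$, $C_4-C_2s<-4.1$ and $e^{as}>5.3$. Therefore
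\[
u(3\pi)\le\zeta(3\pi)<8.66-4.1\cdot5.3<-13.
\]
Since $U\ge u$, we always have $u'\le-du+f$. Thus $u\le w$ for $t\ge3\pi$, where $w$ is the solution of (\ref{ode}) with $w(3\pi)=-13$. We find
\[
w(25\pi/6)=P(25\pi/6)-\big(P(3\pi)+13\big)e^{-7\pi d/6}<1.84-\frac{13.7}{12.2}<0.72<\ell.
\]
Suppose that $M_2(3\ell)>\ell=\tilde f(25\pi/6)$. By Theorem~\ref{TR}(iii), $\nu^*\in[7\pi/2,25\pi/6)$ and $w(\nu^*)\ge u(\nu^*)>\ell$. On $[\nu^*,25\pi/6]$ we have $f\ge d\ell$, so $(w-\ell)'\ge-d(w-\ell)$. Hence $w(25\pi/6)>\ell$, a contradiction. \qed

\end{document}
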